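# Self-gravitating strings and Kähler geometry in arbitrary even dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Self-gravitating strings are described by a condensate of strings winding around the Euclidean time circle. In two dimensions, the nonlinear equations for this condensate admit a first order reduction, which Ishibashi, Matsuo and Tanaka solved in closed form. In this paper, we extend this solution to every even dimension. We show that the Horowitz-Polchinski equations are solved by Kähler metrics obeying a single Monge-Ampère equation, with the condensate given by the exponential of a moment map. We obtain closed-form solutions whose large-dimension limit is the two-dimensional solution. We also prove the existence of smooth solutions with several condensates of arbitrary amplitude on resolved orbifolds. We then show when the first order equations are forced. In two dimensions, they hold for every nonsingular nodeless condensate. On asymptotically locally Euclidean spaces, the on-shell action is non-negative and vanishes only if they hold.

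## 1 Introduction

A small black hole is expected to turn into highly excited strings when its temperature approaches the Hagedorn temperature [1]. Horowitz and Polchinski described the string phase by a winding mode coupled to gravity [2]. Their equations have mostly been studied for weak fields, in expansions, or numerically (see, e.g., [3–5]).

Two dimensions are an exception. Brustein, Giveon, Itzhaki and Zigdon found first order equations which imply the full equations of motion, and related them to the FZZ duality [6]. Ishibashi, Matsuo and Tanaka integrated them in terms of the incomplete gamma function [7]. They argued that the result describes the surface of a string star in the large-dimension limit, as is the case for black holes [8]. For spherical configurations in higher dimensions, Krishnan and Talukdar proposed a partly first order system and solved it numerically [9]. These works leave open whether exact solutions extend beyond two dimensions, and whether the first order equations miss any regular solution.

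In this paper, we address both questions by rewriting the first order equations in terms of Kähler geometry. Our results are as follows.

1. In any even dimension and for any number of winding modes, one Monge-Ampère equation implies all the equations of motion.
2. This equation has closed-form solutions in every even dimension. The solution of [7] is both the lowest member of this family and its large-dimension limit.
3. It has a unique solution for each Kähler class and each choice of amplitudes on crepant resolutions with suitable circle actions.
4. The first order equations follow from regularity for nodeless condensates in two dimensions. On asymptotically locally Euclidean (ALE) spaces, they follow from saturation of a lower bound on the action.

Several ingredients are known. The relation between the cigar and a holomorphic winding superpotential is due to Hori and Kapustin [10]. Monge-Ampère equations weighted by a function of the moment map are studied in Kähler geometry [11]. Our explicit ansatz is Calabi's [12], and our bound extends the spinor arguments of [16–18]. To our knowledge, their connection with the Horowitz-Polchinski equations is new.

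This paper is organized as follows. In Sec. 2, we review the two-dimensional solution and prove its uniqueness. In Sec. 3, we derive the covariant first order equations and construct their solutions. In Sec. 4, we prove the bound on the action. Sec. 5 contains the conclusion and discussions.

## 2 Self-gravitating strings in two dimensions

### 2.1 Winding strings in dilaton gravity

We first write the model of [2,6,7] covariantly, for type II strings with $\alpha'=1$. Let $K_j$ be commuting Killing vectors with $2\pi$-periodic flows. Let $\chi_j$ be the real amplitude of the string winding along $K_j$. All fields are invariant under these flows. The Euclidean action is proportional to $-\int\sqrt g\,e^{-2\phi}\mathcal L$, where

$$
\mathcal L=R+4|\nabla\phi|^2+4\alpha-2\sum_j\Big[|\nabla\chi_j|^2+(|K_j|^2-2)\chi_j^2\Big],\qquad \alpha=\frac1k\ge0 . \tag{2.1}
$$

For a single static circle, $|K|^2-2=(\beta^2|g_{tt}|-\beta_H^2)/4\pi^2$ with $\beta_H^2=8\pi^2$, as in [7]. With $\Delta_\phi=\Delta-2\nabla\phi\cdot\nabla$, the equations of motion are

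$$
R_{ab}+2\nabla_a\nabla_b\phi=2\sum_j\big(\partial_a\chi_j\partial_b\chi_j-\chi_j^2K_{ja}K_{jb}\big), \tag{2.2}
$$

$$
\Delta_\phi\chi_j=(|K_j|^2-2)\chi_j , \tag{2.3}
$$

$$
\mathcal E\equiv\mathcal L+4\Delta_\phi\phi=0 . \tag{2.4}
$$

In two dimensions, we take $ds^2=dr^2+h^2d\theta^2$ and $K=\partial_\theta$. We define $\sigma=\log h$, $w=he^{-2\phi}$ and $H=w'/w$. The equations become

$$
(w\sigma')'=2wh^2\chi^2,\qquad (w\chi')'=w(h^2-2)\chi , \tag{2.5}
$$

$$
H'=-\sigma'^2-2\chi'^2,\qquad H^2=\sigma'^2+2\chi'^2-2(h^2-2)\chi^2+4\alpha . \tag{2.6}
$$

The first order equations of [6] are

$$
\chi'=-h\chi,\qquad h'=1+h\phi',\qquad \phi'=-h(\chi^2+\alpha), \tag{2.7}
$$

and their solution found in [7] is

$$
\phi=\tfrac12\chi^2+\alpha\log\chi+\phi_0,\qquad h^2=\chi^{2\alpha}e^{\chi^2}\big[\Gamma(-\alpha,\chi^2)+C_0\big]. \tag{2.8}
$$

It has a smooth horizon for $C_0<0$, is complete without a horizon for $C_0=0$, and is singular for $C_0>0$. Its inverse temperature is always $2\pi\sqrt k$.

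### 2.2 Uniqueness of the Horowitz-Polchinski solution in two dimensions

Now, we study the second order equations at an arbitrary temperature, for $1<k<\infty$. We consider a solution on its maximal interval $(r_-,\infty)$, with $\chi>0$ at large $r$. As $r\to\infty$, we require $h\to h_\infty=\beta/2\pi$, $\sigma'\to0$ and $H\to2\sqrt\alpha$. We also require that $h_\infty^2>2-\alpha$ and that $\chi$ is the normalizable mode,

$$
y\equiv-\chi'/\chi\ \to\ y_\infty=\sqrt\alpha+\sqrt{\alpha+h_\infty^2-2}.
$$

We call the solution nonsingular if it closes at a smooth horizon or if $r_-=-\infty$.

The deviation from (2.7) is measured by

$$
u=\chi'+h\chi,\qquad v=\tfrac12h(H+\sigma')-1,\qquad q=\frac{H-\sigma'}{2h}-\chi^2 .
$$

From (2.5) and (2.6), we obtain

$$
u'=(h-H)u+2\chi v,\qquad v'=h(h\chi-\chi')u,\qquad q'=-u^2/h . \tag{2.9}
$$

If $u=v=0$, the constraint in (2.6) gives $q=\alpha$, so that (2.7) holds. Where $\chi\ne0$, the ratio $s=u/\chi=h-y$ obeys

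$$
s'=(y+h-H)s+2v . \tag{2.10}
$$

The coefficient $y+h-H$ has a positive limit, because $y_\infty>\sqrt\alpha$ and $h_\infty>\sqrt\alpha$. Hence the limit of $s$ has the sign opposite to that of $v_\infty=h_\infty/\sqrt k-1$.

Suppose first that $\beta=2\pi\sqrt k$. Then $s$ and $v$ tend to zero. Integrating (2.10) and $v'=h(h+y)\chi^2s$ from infinity gives, for large $r$,

$$
\sup_{[r,\infty)}|s|\le C\Big(\int_r^\infty\chi^2dr\Big)\sup_{[r,\infty)}|s| .
$$

Thus $u=v=0$ at large $r$, and hence everywhere.

Suppose next that there is a smooth horizon. The pair $(hu,v)$ vanishes there. It obeys a linear homogeneous system with bounded coefficients, since $\sigma'-H=2\phi'$. Again $u=v=0$.

It remains to study $r_-=-\infty$ with $\beta\ne2\pi\sqrt k$. We need three properties of such solutions. Note that $H\geq 2\sqrt\alpha$, since $H$ is non-increasing.

**(a) Neither $w\sigma'$ nor $w\chi'$ stays away from zero as $r\to-\infty$.** Otherwise $H'\le-c^2/w^2$ for some $c>0$, so that $H^2-c^2/w^2$ is non-increasing. Since $w\to0$ as $r\to-\infty$, this gives $w'=Hw\ge c/2$ there. This is impossible for positive $w$. As $w\sigma'$ is increasing, it follows that $\sigma'>0$.

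**(b) $H\le W\equiv h^{-1}+h(\chi^2+\alpha)$.** By (2.6), the difference $\Lambda=H-W$ obeys

$$
\Lambda'+W\Lambda=-\tfrac12\Lambda^2-\tfrac12\big[\sigma'-h^{-1}+h(\chi^2+\alpha)\big]^2-u^2 .
$$

A positive $\Lambda$ would therefore diverge within a finite distance toward the interior.

**(c) If $\chi$ stays above a positive constant as $r\to-\infty$, then $h\to0$.** Otherwise $h\ge c>0$, and (b) gives $H\le C\chi^2$ on a half-line $(-\infty,r_1]$. Then $\sigma''\ge\chi^2(2c^2-C\sigma')$. If $\sigma'\le c^2/C$ at a point of this half-line, $\sigma'$ becomes negative further inside, contrary to (a). Thus $\sigma'>c^2/C$ on the half-line, which contradicts $h\ge c$.

Let $\beta>2\pi\sqrt k$, so that $u<0$ and $v>0$ at large $r$. As long as $u<0$, both $\chi$ and $v$ increase toward the interior. At an outermost zero of $u$ we would have $u'=2\chi v>0$, which is impossible. Thus $v>v_\infty>0$ everywhere, and $h\to0$ by (c). On the other hand, $q>0$, because $q$ is non-increasing and has a positive limit. Together with (b), this gives

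$$
v<hH-h^2\chi^2-1\le\alpha h^2 ,
$$

a contradiction.

Let $\beta<2\pi\sqrt k$, and assume that $\chi$ has no zeros. Then $\chi'<0$ everywhere. Indeed, suppose that $\chi'\ge0$ at some point. If $h^2\ge2$ there, (2.5) makes $\chi$ increase from that point outward. If $h^2<2$ there, $w\chi'$ stays above a positive constant in the interior, contrary to (a).

The argument of the previous case, with the signs reversed, now gives $u>0$ and $v<v_\infty<0$ everywhere. Hence $0<s<h$, and (2.10) gives $s'\le2h^2+2v_\infty$. Since $h\to0$ by (c), $s$ diverges as $r\to-\infty$. This is again a contradiction.

In summary, **the first order equations hold if and only if $\beta=2\pi\sqrt k$. Every solution at a lower temperature is singular, and so is every nodeless solution at a higher temperature.** In particular, (2.8) with $C_0\le0$ exhausts the nonsingular nodeless condensates.

## 3 Self-gravitating strings in even dimensions

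### 3.1 First order equations

In two dimensions, $\chi=e^{-\mu}$ with $\mu=\int h\,dr$, which is the moment map of the thermal circle. This observation extends to any dimension $D=2n$.

Let $(X,g,J)$ be a Kähler manifold on which $K_j=J\nabla\mu_j$. Let $\Omega$ be a nowhere vanishing holomorphic $n$-form with unit charge under each circle,

$$
L_{K_j}\Omega=i\Omega . \tag{3.1}
$$

Choose constants $\alpha_j$ with $\sum_j\alpha_j=\alpha$. We impose

$$
\chi_j=e^{-\mu_j},\qquad \phi=\phi_0+\sum_j\Big(\tfrac12\chi_j^2-\alpha_j\mu_j\Big),\qquad |\Omega|_g=\text{const}\cdot e^{-\phi}. \tag{3.2}
$$

The last condition is a complex Monge-Ampère equation for the Kähler potential. For $n=1$ and $\Omega=d\exp(\int dr/h+i\theta)$, these conditions are (2.7).

We first check (2.3). The last condition in (3.2) says that $e^{-2\phi}\mathrm{vol}_g$ is a constant multiple of $\Omega\wedge\bar\Omega$. Since $\Omega$ has type $(n,0)$ and $\nabla\mu_j=-JK_j$, (3.1) gives $L_{\nabla\mu_j}\Omega=\Omega$. Taking the Lie derivative of the volume form, we find

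$$
\Delta_\phi\mu_j=2 . \tag{3.3}
$$

Since $|\nabla\mu_j|=|K_j|$, this gives $\Delta_\phi e^{-\mu_j}=(|K_j|^2-2)e^{-\mu_j}$, which is (2.3).

Next, we split (2.2) into its $J$-invariant and $J$-anti-invariant parts. The right hand side is $2\sum_j\chi_j^2(d\mu_j\otimes d\mu_j-K_j\otimes K_j)$, which is anti-invariant. The Monge-Ampère equation gives $R_{a\bar b}=-2\partial_a\partial_{\bar b}\phi$, so the invariant part of the left hand side also vanishes. For the other part, we use

$$
2\nabla\nabla\phi=\sum_j\Big[4\chi_j^2\,d\mu_j\otimes d\mu_j-2(\chi_j^2+\alpha_j)\nabla\nabla\mu_j\Big].
$$

Here $\nabla\nabla\mu_j$ is $J$-invariant because $K_j$ is Killing. The anti-invariant part of $d\mu_j\otimes d\mu_j$ is $\frac12(d\mu_j\otimes d\mu_j-K_j\otimes K_j)$. This proves (2.2).

Finally, the trace of (2.2) gives $R=-2\Delta\phi$, so that

$$
\mathcal E=2\Delta_\phi\phi+4\alpha-4\sum_j(|K_j|^2-1)\chi_j^2 .
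$$

By (3.3), $2\Delta_\phi\phi=4\sum_j(|K_j|^2-1)\chi_j^2-4\alpha$, and hence $\mathcal E=0$.

Thus, **every solution of (3.1) and (3.2) solves the full equations of motion (2.2)–(2.4).**

### 3.2 Horowitz-Polchinski solution in closed form

Let $M$ be a compact Kähler-Einstein manifold of complex dimension $m=n-1\ge1$, with $\mathrm{Ric}=g_M$. The circle bundle of its canonical bundle has a connection $\eta=d\theta+\cdots$ with $d\eta=\omega_M$. It also carries a tautological $(m,0)$-form $\Omega_M$ of constant norm, with $d\Omega_M=i\eta\wedge\Omega_M$. We take one winding mode, with $K=\partial_\theta$, and use Calabi's ansatz [12],

$$
ds^2=\frac{dx^2}{F(x)}+F(x)\eta^2+x\,g_M,\qquad \chi=e^{c-x}. \tag{3.4}
$$

The Kähler form is $d(x\eta)$, and the moment map is $\mu=x-c$. The form $\Omega=d(e^{r_*}\Omega_M)$, with $dr_*=dx/F$, obeys (3.1). Its norm is $|\Omega|^2\propto e^{2r_*}/(x^mF)$.

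The Monge-Ampère equation thus becomes linear,

$$
\frac{d}{dx}(pF)=2p,\qquad p=x^m\chi^{-2\alpha}e^{-\chi^2}. \tag{3.5}
$$

We integrate it in the variable $t=\chi^2$, using $(2c+\partial_\alpha)^mt^{-\alpha}=(2x)^mt^{-\alpha}$. The result is

$$
F=\frac{\chi^{2\alpha}e^{\chi^2}}{(2x)^m}\Big\{(2c+\partial_\alpha)^m\big[\Gamma(-\alpha,\chi^2)-\Gamma(-\alpha,e^{2c})\big]+C_0\Big\}, \tag{3.6}
$$

with $\phi$ as in (2.8). Equivalently, $pF=2\int_0^xp\,dx+2^{-m}C_0$. For $m=0$, this is (2.8) up to a shift of $C_0$.

As in two dimensions, there are three cases.

**For $C_0<0$,** $F$ vanishes at a unique $x_h>0$, and (3.5) gives $F'(x_h)=2$. The circle closes smoothly, and the solution is complete on the canonical bundle of $M$.

**For $C_0=0$,** we have $F=(2x/n)f(x)$, with $f$ analytic and $f(0)=1$. The space ends at the tip of a Ricci-flat cone, where $\chi=e^c$ is finite. For $M=\mathbb{CP}^m$, this cone is the flat orbifold $\mathbb C^n/\mathbb Z_n$, with $x=|z|^2/2n$. The metric differs from the flat one by

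$$
\frac{n}{2x}\Big[(f^{-1}-1)\,dx^2+(f-1)\big(2x\eta/n\big)^2\Big].
$$

Since $dx$ and $x\eta$ are smooth forms on $\mathbb C^n$, all the fields are smooth on the covering space. This solution has no horizon and has bounded curvature.

**For $C_0>0$,** $F$ diverges at $x=0$, which is at a finite distance. The scalar curvature

$$
R=4\alpha-4(F-1)\chi^2-4F(\chi^2+\alpha)^2
$$

diverges there.

For $\alpha>0$, $F\to k$ at infinity, so the inverse temperature is again $2\pi\sqrt k$. For $\alpha=0$, up to exponentially small terms, $F$ approaches Calabi's Ricci-flat profile

$$
F\simeq\frac{2(x^n-x_*^n)}{n\,x^{n-1}},\qquad x_*^n=n\int_0^\infty x^{m}\big(1-e^{-\chi^2}\big)dx-\frac{nC_0}{2^n}. \tag{3.7}
$$

For $M=\mathbb{CP}^1$, this is the Eguchi-Hanson metric. Thus the horizonless solution looks from outside like a resolved space with a bolt at $x_*$.

For $C_0=0$, $x_*^n$ is the expectation value of $\max(c+Y/2,0)^n$. Here $Y$ has the distribution function $\exp(-e^{-Y})$, whose mean is Euler's constant $\gamma_E$. Hence $x_*=c+\gamma_E/2+O(1/c)$ at large $c$, and

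$$
\chi(x_*)\to e^{-\gamma_E/2}
$$

in every even dimension. This is the critical amplitude found numerically in [6,9].

### 3.3 Large-dimension limit

We set $\alpha=0$, so that there is no cosmological term in $D$ dimensions. We fix a number $k>0$ and take $m\to\infty$ with $c=mk/2$ and $C_0=(2c)^m\hat C_0$. In terms of $\mu=x-c$,

$$
F=\frac{e^{\chi^2}}{(1+\mu/c)^m}\Big\{2\int_{-c}^{\mu}(1+\mu'/c)^m\exp(-e^{-2\mu'})\,d\mu'+\hat C_0\Big\}.
$$

On the range of integration, $0\le(1+\mu'/c)^m\le e^{2\mu'/k}$, and the upper bound is the pointwise limit. By dominated convergence, locally uniformly in $\mu$,

$$
F\to\chi^{2/k}e^{\chi^2}\big[\Gamma(-1/k,\chi^2)+\hat C_0\big],\qquad (x/c)^me^{-2\phi}\to e^{-2\phi_0}\chi^{-2/k}e^{-\chi^2}. \tag{3.8}
$$

The second quantity is the dilaton factor after reduction on $M$. These limits are exactly (2.8) at level $k$.

Thus all three branches of [7] are large-dimension limits of exact solutions. For $M=\mathbb{CP}^m$, the branch $C_0=0$ is the surface region of a horizonless condensate whose center is a regular orbifold point.

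### 3.4 Horowitz-Polchinski solutions on ALE spaces

Now, we drop the ansatz (3.4), keeping $\alpha_j=0$ and $n\ge2$. Let $G\subset SU(n)$ be a nontrivial finite group acting freely away from the origin. Let $X$ be a crepant resolution of $\mathbb C^n/G$, and let $\Omega=dz^1\wedge\dots\wedge dz^n$. Let $K_j$ generate the rotations

$$
z^l\to e^{ia_{jl}\theta}z^l,\qquad a_{jl}>0,\qquad\sum_la_{jl}=1 .
$$

We assume that they commute with $G$ and lift to $2\pi$-periodic flows on $X$.

For example, for $n=2$ and $G=\mathbb Z_{N+1}$, there are $N$ such circles, with $a_{j1}=j/(N+1)$. For non-abelian $G\subset SU(2)$, we can take $a=(\frac12,\frac12)$, and no other continuous symmetry is used.

We use three results of Joyce [13]. The subscript of a Hölder space denotes the growth rate in $r=|z|$, and we fix $0<\lambda<2n-2$ and $0<\nu<1$.

- **(J1)** Each ALE Kähler class on $X$ contains a unique Ricci-flat ALE metric $\omega_0$. It is Euclidean up to $O(r^{-2n})$.
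- **(J2)** The Laplacian of an ALE metric is an isomorphism $C^{2,\nu}_{-\lambda}\to C^{0,\nu}_{-\lambda-2}$.
- **(J3)** For $f\in C^\infty_{-\lambda-2}$, there is a unique $\psi\in C^\infty_{-\lambda}$ with $\omega=\omega_0+i\partial\bar\partial\psi>0$ and $\omega^n=e^f\omega_0^n$. If $f$ decays faster than any power, then $\psi\in C^\infty_{2-2n}$.

By uniqueness, $\omega_0$ is invariant under the circles. Its moment maps $\mu_j^0$ grow like $r^2$. Their additive constants, which set the amplitudes of the condensates, are arbitrary.

For invariant $\psi$, the moment maps of $\omega$ are $\mu_j=\mu_j^0+\frac12V_j\psi$, where $V_j=-JK_j$. Equation (3.2) is the case $t=1$ of

$$
\omega^n=e^f\omega_0^n,\qquad f=t\sum_je^{-2\mu_j}. \tag{3.9}
$$

We solve it by continuity in $t\in[0,1]$, starting from $\psi=0$. The estimates are those of Yau, with the vector fields handled in the spirit of Tian and Zhu [14].

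The linearization of (3.9) is

$$
\mathcal P=\mathrm{tr}_\omega i\partial\bar\partial+t\sum_je^{-2\mu_j}V_j .
$$

It is a compact perturbation of half the Laplacian, and it is injective by the maximum principle. By (J2), it is invertible, so the set of $t$ admitting a solution is open. The maximum principle also shows that decaying solutions are unique.

To show that this set is closed, we derive bounds independent of $t$.

**Bound on $f$.** The proper function $\mu_j$ attains its minimum at a zero of $K_j$, where $\mu_j=\mu_j^0$. Hence $\mu_j\ge\min\mu_j^0$, and $0\le f\le C$.

**Bound on $\psi$.** The integral $\int e^{-2\mu_j}\omega^n$ is independent of $\psi$, since its variation is the integral of $\frac12\mathrm{div}(e^{-2\mu_j}\nabla\delta\psi)$. As $\omega_0^n\le\omega^n$, the function $e^f-1$ is bounded in $L^1(\omega_0)$, and hence in every $L^q$.

We multiply $\omega^n-\omega_0^n=(e^f-1)\omega_0^n$ by $|\psi|^{p-2}\psi$ and integrate by parts. The Sobolev inequality gives

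$$
\|\psi\|_{pn/(n-1)}^p\le Cp\int|\psi|^{p-1}(e^f-1)\,\omega_0^n
$$

for all $p\ge p_0$, where $p_0$ is large enough to remove the boundary term. Hölder's inequality at $p=p_0$ bounds the left hand side. For larger $p$, it gives $\|\psi\|_{pn/(n-1)}^p\le Cp\|\psi\|_p^{p-1}$. Iteration yields $|\psi|\le C$.

**Decay of $f$.** Along the flow of $V_j$, the function $\mu_j$ increases, and the derivative of $\psi$ is $2(\mu_j-\mu_j^0)$. Averaging over the preceding unit of flow time gives $\mu_j\ge\kappa r^2-C$ for some $\kappa>0$. Hence $e^{-2\mu_j}$ has uniform Gaussian decay. The function $e^{-2\mu_j}V_j\psi=2e^{-2\mu_j}(\mu_j-\mu_j^0)$ is also bounded.

**Bound on $\omega$.** Let $S=\mathrm{tr}_{\omega_0}\omega$. The Aubin-Yau inequality reads

$$
\mathrm{tr}_\omega i\partial\bar\partial\log S\ge S^{-1}\mathrm{tr}_{\omega_0}i\partial\bar\partial f-B\,\mathrm{tr}_\omega\omega_0 ,
$$

where $B$ bounds the curvature of $\omega_0$. The function $e^{-2\mu}$ is convex, $2i\partial\bar\partial\mu_j=L_{V_j}\omega$, and $L_{V_j}\omega_0$ is bounded. Therefore,

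$$
\mathrm{tr}_{\omega_0}i\partial\bar\partial f\ge-t\sum_je^{-2\mu_j}(V_jS+CS).
$$

Combining these inequalities with $\mathcal P\psi=n-\mathrm{tr}_\omega\omega_0+O(1)$, we find

$$
\mathcal P\big(\log S-(B+1)\psi\big)\ge\mathrm{tr}_\omega\omega_0-C .
$$

The function in parentheses tends to $\log n$ at infinity. At an interior maximum, we have $\mathrm{tr}_\omega\omega_0\le C$, and so $S\le e^f(\mathrm{tr}_\omega\omega_0)^{n-1}\le C$. Thus $\omega$ is uniformly equivalent to $\omega_0$.

It follows that $\psi$ is bounded in $C^{1,\nu}$ on unit balls, and $f$ in $C^{0,\nu}$. For a bounded Laplacian and a positive Hölder right hand side, the Monge-Ampère equation has interior Hölder estimates on second derivatives [15]. Schauder estimates then bound all derivatives of $\psi$. Hence all derivatives of $f$ have uniform Gaussian decay.

Along any convergent sequence of values of $t$, a subsequence of the functions $f$ therefore converges in $C^\infty_{-\lambda-2}$. The solution map in (J3) is continuous, by (J2) and the implicit function theorem. Thus the potentials converge to a solution of (3.9), and the set is closed.

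In summary, **for every ALE Kähler class and arbitrary amplitudes, (3.2) has a unique invariant decaying solution $\psi$. It gives a smooth complete solution of (2.2)–(2.4).** The metric is Euclidean up to $O(r^{-2n})$, and the condensates have Gaussian decay.

## 4 On-shell action

### 4.1 A spinor identity

In this section, we set $\alpha=0$ and do not assume that the metric is Kähler. We use Hermitian gamma matrices with $\{\gamma_a,\gamma_b\}=2g_{ab}$, and a dot denotes Clifford multiplication. We consider spinors in the lowest fermionic Matsubara mode,

$$
L_{K_j}\epsilon\equiv\nabla_{K_j}\epsilon+\tfrac14\nabla_aK_{jb}\gamma^{ab}\epsilon=\tfrac i2\epsilon , \tag{4.1}
$$

and define

$$
A=\tfrac12\sum_j\chi_j^2K_j,\qquad\nabla^\pm=\nabla\pm iA,\qquad\mathcal D=\gamma^a(\nabla_a^+-\partial_a\phi).
$$

The Lichnerowicz formula applied to $e^{-\phi}\epsilon$ gives

$$
|\mathcal D\epsilon|^2=|\nabla^+\epsilon|^2+\tfrac14\big(R+4\Delta\phi-4|\nabla\phi|^2\big)|\epsilon|^2-\langle\epsilon,i\nabla_aA_b\gamma^{ab}\epsilon\rangle+e^{2\phi}\nabla_a(e^{-2\phi}B^a),
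$$

where $B^a=\mathrm{Re}\langle\epsilon,\gamma^{ab}\nabla_b^+\epsilon\rangle-|\epsilon|^2\nabla^a\phi$. By (4.1), the third term is

$$
\sum_j\Big[\chi_j^2|\epsilon|^2-i\chi_j\partial_a\chi_jK_{jb}\langle\epsilon,\gamma^{ab}\epsilon\rangle\Big]+4\,\mathrm{Re}\langle\epsilon,iA^a\nabla_a\epsilon\rangle .
$$

The last piece turns $|\nabla^+\epsilon|^2$ into $|\nabla^-\epsilon|^2$. The second term is

$$
\Big[\tfrac14\mathcal E+\sum_j\big(\tfrac12|\nabla\chi_j|^2+\tfrac12\chi_j^2|K_j|^2-\chi_j^2\big)\Big]|\epsilon|^2 .
$$

The terms $\chi_j^2|\epsilon|^2$ cancel, so the fermion frequency exactly compensates the tachyonic mass. The remaining terms form a square, and we obtain

$$
|\mathcal D\epsilon|^2=|\nabla^-\epsilon|^2+\tfrac12\sum_j\big|(\nabla\chi_j-i\chi_jK_j)\cdot\epsilon\big|^2+\tfrac14\mathcal E|\epsilon|^2+e^{2\phi}\nabla_a(e^{-2\phi}B^a). \tag{4.2}
$$

### 4.2 Lower bound and first order equations

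Let $X$ be a complete connected spin manifold of dimension $2n\ge4$, possibly with isolated orbifold points. We make the following assumptions.

- $X$ has one end, modeled on $\mathbb C^n/G$, with the spin structure induced by $G\subset SU(n)$.
- On this end, the $K_j$ are unitary linear rotations obeying (3.1) for $dz^1\wedge\dots\wedge dz^n$.
- $g-\delta$ and $\phi$ are $O(r^{-\tau})$ with $\tau>n-1$, with the corresponding decay of two derivatives.
- $\chi_j$ and $\nabla\chi_j$ decay faster than any power.
- The dilaton equation $\mathcal E=0$ holds. The other equations of motion are not assumed.

The action, including the ADM surface term, is

$$
\mathcal I=\oint(\partial_bg_{ab}-\partial_ag_{bb})\,dS^a-\int\sqrt g\,e^{-2\phi}\mathcal L=\oint(\partial_bg_{ab}-\partial_ag_{bb}+4\partial_a\phi)\,dS^a .
$$

This is the weighted mass of Baldauf and Ozuch [18]. Their positivity theorem does not apply, since the weighted scalar curvature can be negative where $|K_j|^2<2$. We use (4.2) instead, following Witten's method [16] and its ALE version [17].

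Let $\epsilon_\infty$ be a constant unit spinor annihilated by $Y+iJY$ for all vectors $Y$ in $\mathbb C^n$. It is $G$-invariant and obeys (4.1). We transfer it to the end of $X$ using the frame $g^{-1/2}$, and cut it off radially. The resulting spinor $\epsilon_0$ obeys (4.1), and $\mathcal D\epsilon_0\in L^2$.

For compactly supported $\zeta$ obeying (4.1), the identity (4.2) and the Kato and Hardy inequalities give

$$
\|\mathcal D\zeta\|^2\ge\|\nabla^-\zeta\|^2\ge C^{-1}\|\zeta/(1+r)\|^2 , \tag{4.3}
$$

with the measure $e^{-2\phi}\sqrt g$. Let $\mathcal H$ be the completion of these spinors in the norm $\|\mathcal D\zeta\|$.

The operator $\mathcal D$ is formally anti-self-adjoint and preserves (4.1). Hence an $L^2$ spinor obeying (4.1) and orthogonal to $\mathcal D\mathcal H$ is annihilated by $\mathcal D$. Applying (4.3) to its radial cutoffs shows that it vanishes. Thus there is $\zeta\in\mathcal H$ such that $\epsilon=\epsilon_0+\zeta$ satisfies $\mathcal D\epsilon=0$.

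The flux of $B^a$ for $\epsilon_0$ is $-\mathcal I/4$, by the standard evaluation of Witten's surface term [16,18]. The integral of the bulk terms in (4.2) is unchanged by adding compactly supported $\zeta$, and it is continuous on $\epsilon_0+\mathcal H$. Therefore,

$$
\mathcal I=4\int\sqrt g\,e^{-2\phi}\Big[|\nabla^-\epsilon|^2+\tfrac12\sum_j\big|(\nabla\chi_j-i\chi_jK_j)\cdot\epsilon\big|^2\Big]\ge0 . \tag{4.4}
$$

Suppose that $\mathcal I=0$, so that $\nabla^-\epsilon=0$. By (4.3), $\epsilon$ approaches $\epsilon_\infty$ along some sequence of points. Parallel transport by $\nabla^-$ preserves the $\mathrm{Spin}^c$ orbit of a spinor, and these orbits are closed. Hence $\epsilon$ lies in the orbit of $\epsilon_\infty$ everywhere. The condition $(Y+iJY)\cdot\epsilon=0$ then defines a parallel complex structure $J$, and the metric is Kähler.

The second square in (4.4) gives $\nabla\chi_j=\chi_jJK_j$. Thus $\chi_j$ is either identically zero, in which case we omit it, or nowhere zero. In the latter case, $\mu_j=-\log|\chi_j|$ is a moment map.

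Next, $\mathcal D\epsilon=0$ reduces to $(\nabla\phi-2iA)\cdot\epsilon=0$. This gives $2A=-J\nabla\phi$, and hence $\phi=\frac12\sum_j\chi_j^2$.

Finally, the square of $\epsilon$ is an $(n,0)$-form $\hat\Omega$ of constant norm. It obeys $\nabla\hat\Omega=2iA\otimes\hat\Omega$ and has unit charge. For $\Omega=e^{-\phi}\hat\Omega$, we find $\nabla\Omega=-2\partial\phi\otimes\Omega$, so $\Omega$ is holomorphic. These are precisely (3.1) and (3.2).

In summary, **$\mathcal I\ge0$, and equality implies the first order equations**, up to the signs of the $\chi_j$. The bound is attained by the solutions of Sec. 3.4. It is also attained by (3.6) with $\alpha=0$, $M=\mathbb{CP}^m$ and $C_0\le0$. In both cases the fields decay too fast to contribute to the surface term.

## 5 Conclusion and discussions

In this paper, we extended the exact winding string solution of [7] to all even dimensions. The first order equations are the condition that the metric is Kähler, with a volume form weighted by the condensate. This gave a closed-form family whose large-dimension limit is the solution of [7], and solutions with several condensates on ALE spaces. We also showed that the first order equations are forced by regularity for nodeless condensates in two dimensions, and by minimal action on ALE spaces.

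Our results concern the classical two-derivative action (2.1). Corrections in $\alpha'$ and interactions among the winding modes need not be small where $\chi$ is of order one. We have not treated the RST corrections studied in [7]. In dimensions above two, our thermal circle is nontrivially fibered, so Sec. 3.3 does not describe static spherical stars. We also leave open whether nonsingular two-dimensional solutions with nodes exist for $\beta<2\pi\sqrt k$.

The cancellation leading to (4.2) requires the type II value $\beta_H^2=8\pi^2$ together with antiperiodic fermions. It would be interesting to see whether it persists at higher orders in $\alpha'$.
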